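\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\lpl}{\lambda_1^+}
\newcommand{\lmin}{\lambda_1^-}
\newcommand{\lpm}{\lambda_1^\pm}
\newcommand{\lb}{\bar\lambda}
\newcommand{\fipm}{\varphi_1^\pm}
\newcommand{\ep}{\varepsilon}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}{\bf\Large A planar reduction for Landesman-Lazer problems with Hamilton-Jacobi-Bellman operators}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper is about the solution set of the Dirichlet problem
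\begin{equation}\label{first}
F[u]+\lambda u=f(x,u)\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\end{equation}
in a bounded regular domain $\Omega\subset\R^N$. Here $f$ grows sub-linearly in $u$ and
$$
F[u]=\sup_{\alpha}\,\{\mathrm{tr}(A^\alpha(x)D^2u)+b^\alpha(x)\cdot Du+c^\alpha(x)u\}
$$
is a Hamilton-Jacobi-Bellman (HJB) operator. As usual, the $A^\alpha$ are uniformly elliptic with common constants, $\sup_\alpha\mathrm{tr}(A^\alpha(x)M)$ is continuous on $\overline\Omega$ for each $M$, and $|b^\alpha|,|c^\alpha|\le\gamma$. We fix $p>N$. Viscosity solutions of (\ref{first}) belong to $W^{2,p}(\Omega)$ and satisfy the equation almost everywhere \cite{CCKS,W}.

For the Laplacian, the study of (\ref{first}) at resonance goes back to Landesman and Lazer \cite{LL}. Mawhin and Schmitt \cite{MS} combined their conditions with bifurcation from infinity \cite{R2} to obtain several solutions near the eigenvalue. An HJB operator has two principal eigenvalues $\lpl\le\lmin$, with eigenfunctions $\varphi_1^+>0$ and $\varphi_1^-<0$, see Lions \cite{L} and Quaas and Sirakov \cite{QS}. We assume $\lpl<\lmin$ throughout, and put $\varphi=\varphi_1^+$. The case $f=f(x)$ was studied at resonance in \cite{A2,FQS1}, and recent results for $\lpl<\lambda<\lmin$ can be found in \cite{PS}.

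Felmer, Quaas and Sirakov \cite{FQS} extended the Landesman-Lazer theory to HJB operators, in terms of the critical values
$$
t_\pm^*(h)=\inf\{t\in\R\;|\;F[u]+\lpm u=h+t'\varphi\mbox{ is solvable for all }t'\ge t\},
$$
where $h\in L^p(\Omega)$. (The zero boundary condition is always understood.) Their proof, the only one we know of, starts from the description of the resonant problems in \cite{FQS1}. It then establishes the continuity of $t^*_\pm$, builds sub- and super-solutions, computes the Leray-Schauder degree in three ranges of $\lambda$, and examines the alternatives of the global bifurcation theorem. Our aim is to prove the three main theorems of \cite{FQS} without any of these steps.

We turn to the statements. The hypotheses on $f$ are taken from the following list.
\begin{itemize}
\item[(F0)] $f\in C(\overline\Omega\times\R)$, and $f(x,s)/s\to0$ uniformly in $x$ as $|s|\to\infty$.
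\item[(F1)] $f(\cdot,0)\ge0$ and $f(\cdot,0)\not\equiv0$.
\item[(F2)] $f$ is locally Lipschitz in $s$, uniformly in $x$.
\end{itemize}
Let $f_\pm(x)$ and $f^\pm(x)$ be the lower and the upper limit of $f(x,s)$ as $s\to\pm\infty$. Each of the four Landesman-Lazer conditions asks for a function $c\in L^p(\Omega)$ such that
$$
\begin{array}{llll}
(F^\ell_+)& c\le f_+,\quad t_+^*(c)<0;\qquad& (F^\ell_-)& c\ge f^-,\quad t_-^*(c)>0;\\[3pt]
(F^r_+)& c\ge f^+,\quad t_+^*(c)>0;& (F^r_-)& c\le f_-,\quad t_-^*(c)<0.
\end{array}
$$
The inequality $c\le f_\pm$ is understood to include a bound $f(x,s)\ge-k(x)$ for $\pm s\ge0$, with $k\in L^p(\Omega)$. Likewise $c\ge f^\pm$ includes $f(x,s)\le k(x)$ for $\pm s\ge0$.

\begin{remark}\em
In \cite{FQS} these inequalities are used uniformly in $x$: the proof of Proposition 3.1 there starts from $f(x,s)\ge c(x)-\sigma$ for all $x$ and all $s\ge s_0(\sigma)$. This implies our bound, so our reading is the more general one. With pointwise limits and no bound at all, Theorem \ref{teo1} would be false, see Example 1 in Section \ref{examples}.
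\end{remark}

Let $\cals\subset\R\times C(\overline\Omega)$ be the set of solutions $(\lambda,u)$ of (\ref{first}). A {\it branch} is a closed connected set $\calc\subset\cals$, and $\calc(\lambda)=\{u\;|\;(\lambda,u)\in\calc\}$. We say that $\calc$ {\it bifurcates from $\pm\infty$} if it contains a sequence with $\lambda_n\to\lpm$ and $\|u_n\|_\infty\to\infty$, and if along every such sequence $\pm u_n>0$ in $\Omega$ for large $n$. It does so {\it to the right} ({\it left}) if along every such sequence we also have $\lambda_n>\lpm$ ($\lambda_n<\lpm$) for large $n$.

\begin{teo}\label{teo1}
Let (F0) hold.
\begin{enumerate}
\item Under $(F^\ell_+)$ there are $\delta>0$ and disjoint branches $\calc_1,\calc_2$ such that $\calc_1(\lambda)\ne\emptyset$ for $\lambda<\lpl+\delta$ and $\calc_2(\lambda)\ne\emptyset$ for $\lpl<\lambda<\lpl+\delta$. The branch $\calc_2$ is contained in $\{\lambda>\lpl\}$ and bifurcates from $+\infty$.
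\item Under $(F^\ell_-)$ there is a branch $\calc_3\subset\{\lambda>\lmin\}$ which bifurcates from $-\infty$.
\end{enumerate}
\end{teo}

With (F1) and (F2) the branches cross the gap between the eigenvalues.

\begin{teo}\label{teo2}
Let (F0), (F1), (F2), $(F^\ell_+)$ and $(F^\ell_-)$ hold. There are $\delta>0$ and pairwise disjoint branches $\calc_1,\calc_2,\calc_3$ such that
\begin{enumerate}
\item $\calc_1(\lambda)\ne\emptyset$ for $\lambda<\lmin+\delta$;
\item $\calc_2(\lambda)\ne\emptyset$ for $\lpl<\lambda<\lmin+\delta$, and $\calc_2$ bifurcates from $+\infty$ to the right;
\item $\calc_3(\lambda)\ne\emptyset$ for $\lmin<\lambda<\lmin+\delta$, $\calc_3\subset\{\lambda>\lmin\}$, and $\calc_3$ bifurcates from $-\infty$.
\end{enumerate}
\end{teo}

\begin{teo}\label{teo3}
Let (F0), (F1), (F2), $(F^r_+)$ and $(F^r_-)$ hold. There are $\delta>0$ and disjoint branches $\calc_1,\calc_2$ such that
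\begin{enumerate}
\item $\calc_1(\lambda)\ne\emptyset$ for $\lambda<\lmin$, and $\calc_1$ bifurcates from $-\infty$ to the left;
\item $\calc_2(\lambda)$ has at least two elements for $\lpl-\delta<\lambda<\lpl$ and at least one for $\lpl\le\lambda\le\lmin+\delta$, and $\calc_2$ bifurcates from $+\infty$ to the left.
\end{enumerate}
\end{teo}

\begin{remark}\em
These are Theorems 1.1--1.3 of \cite{FQS}. Theorem 1.3 there offers two alternatives, 3(i) and 3(ii). We show that the first can always be realized, since $\calc_1$ is free to pass beyond $\lmin$ and return. In Theorem \ref{teo2}, ``to the right'' concerns solutions of large norm, as it does in the proof in \cite{FQS}. The wording there could also be read as asserting $\calc_2\subset\{\lambda>\lpl\}$, but this is false in general, see Example 2.
\end{remark}

The idea of the proof is to solve (\ref{first}) only up to an error $t\varphi$, while prescribing $\lambda$ and the number
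$$
m(u)=\sup_\Omega\frac{u}{\varphi}.
$$
The error $t$ then behaves like the scalar function $(\lambda-\lpm)s-f$ on the $(\lambda,s)$-plane, where $s=m(u)$. Its sign is given by the maximum principle, and wherever the sign changes along a family of segments we find a branch. The Landesman-Lazer conditions only serve to determine the sign on the lines $\lambda=\lpm$.

Solving up to a multiple of the eigenfunction is the classical Lyapunov-Schmidt device, already present in \cite{LL}. The closest model for our argument is the paper of Amann, Ambrosetti and Mancini \cite{AAM}, where a sign change along a connected set of such approximate solutions is used for semilinear equations. See also \cite{BP}, and \cite{STZ} for operators in non-divergence form. These works have a linear principal part and prescribe a linear functional of $u$. What we add is the use of the one-sided functional $m$. As $m(u)=0$ forces $u\le0$, Hopf's lemma makes the reduction work at both eigenvalues and across the whole gap, however wide it is.

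Section \ref{prel} collects the classical tools. The reduction is carried out in Section \ref{red}, and the signs are determined in Section \ref{signs}. Section \ref{proofs} contains the proofs of the theorems, and Section \ref{examples} the two examples.

\section{Preliminaries}\label{prel}

We write $F_\lambda[u]=F[u]+\lambda u$. This operator is positively homogeneous and subadditive, so $F_\lambda[u-v]\ge F_\lambda[u]-F_\lambda[v]$. Let $X=\{u\in C^1(\overline\Omega)\;|\;u=0\mbox{ on }\partial\Omega\}$, with norm $\|\cdot\|$, and $W=X\cap W^{2,p}(\Omega)$. From the spectral theory of \cite{QS} we need only that there exist $\fipm\in W$ with $\pm\fipm>0$ and $F_{\lpm}[\fipm]=0$. We normalize them by $\|\fipm\|=1$, which does not affect the sign of $t^*_\pm$.

Fix $\kappa=\gamma+|\lpl|+1$, so that $F_{-\kappa}$ is proper. The following facts are standard, see \cite{CCKS,W,QS,BD}.

\begin{teo}\label{basic}
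(i) For $g\in L^p(\Omega)$ the equation $F_{-\kappa}[v]=-g$ has a unique solution $v=Kg\in W$. The map $K:L^p(\Omega)\to X$ is continuous, compact and positively homogeneous.

(ii) (ABP) Let $v\in W$. If $F_{-\kappa}[v]\ge-g$ in $\{v>0\}$, then $v\le C\|g\|_{L^p}$. If $F_{-\kappa}[v]\le g$ in $\{v<0\}$, then $v\ge-C\|g\|_{L^p}$.

(iii) (Hopf) If $u,v\in W$, $u\le v$ and $F_\lambda[u]\ge F_\lambda[v]$ for some $\lambda\in\R$, then either $u=v$ or $v-u\ge\ep\,\mathrm{dist}(\cdot,\partial\Omega)$ for some $\ep>0$.
\end{teo}

By (iii), $|\fipm|$ are comparable to the distance to the boundary. Hence $m$ is Lipschitz continuous on $X$. It is positively homogeneous, and $m(u+t\varphi)=m(u)+t$. We write $u\ll v$ when $m(u-v)<0$. This is an open condition in $X$, and it is the second alternative in (iii).

The next lemma is known \cite{QS}. We recall its proof, which is the touching argument familiar from \cite{BNV}.

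\begin{lemma}\label{mp}
Let $z\in W$, $z\ne0$.
\begin{itemize}
\item[(a)] If $F_\lambda[z]\ge0$, then either $m(z)>0$ and $\lambda\ge\lpl$, or $z\ll0$ and $\lambda\le\lmin$.
\item[(b)] If $F_\lambda[z]\le0$, then either $z\gg0$ and $\lambda\le\lpl$, or $\min z<0$ and $\lambda\ge\lmin$.
\end{itemize}
In each of the four cases, if the inequality for $\lambda$ is an equality, then $z$ is a positive multiple of the corresponding eigenfunction.
\end{lemma}

\pf (a) By Hopf's lemma, either $m(z)>0$ or $z\ll0$. Accordingly, a positive multiple $v$ of $\varphi_1^+$, respectively of $\varphi_1^-$, touches $z$ from above, that is, $m(z-v)=0$. Suppose $\lambda\le\lpl$, respectively $\lambda\ge\lmin$. Then $F_\lambda[v]=(\lambda-\lpm)v\le0\le F_\lambda[z]$. Hopf's lemma gives $z=v$, and then $\lambda=\lpm$. For (b), touch $z$ from below. \eop

Our only topological tool is the Leray-Schauder continuation theorem \cite{LS}, see also \cite{R1,M}.

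\begin{teo}\label{ls}
Let $E$ be a Banach space and let $\Phi:[0,\infty)\times E\to E$ be continuous and compact. If the solutions of $y=\sigma\Phi(0,y)$, $\sigma\in[0,1]$, form a bounded set, then $\{(\tau,y)\;|\;y=\Phi(\tau,y)\}$ has an unbounded component which meets $\{0\}\times E$.
\end{teo}

\section{Reduction to the plane}\label{red}

In this section $f$ either satisfies (F0) or is a function in $L^p(\Omega)$ independent of $u$. We write $f(u)$ for $f(\cdot,u(\cdot))$ and set
$$
T_\lambda u=K\big((\kappa+\lambda)u-f(u)\big).
$$
This map is continuous and compact from $\R\times C(\overline\Omega)$ to $X$, and (\ref{first}) reads $u=T_\lambda u$. In particular $\cals$ is closed, and $\R\times X$ and $\R\times C(\overline\Omega)$ induce on it the same topology and the same bounded sets.

We call $(\lambda,u)$ a {\it quasi-solution with defect $t\in\R$} if
$$
T_\lambda u=u+t\varphi,
$$
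and say that it {\it lies over} the point $(\lambda,m(u))$. Quasi-solutions belong to $W$. Any bounded sequence of them has a convergent subsequence, since $T$ is compact and the defects are bounded.

The defining equation means $F_{-\kappa}[u+t\varphi]=f(u)-(\kappa+\lambda)u$. As $F_{-\kappa}[\varphi]\le0$, subadditivity shows that $r\mapsto F_{-\kappa}[u+r\varphi]$ is nonincreasing. Comparing $r=t$ with $r=0$ we get
\begin{equation}\label{subsup}
t\ge0\ \Longrightarrow\ F_\lambda[u]\ge f(u),\qquad\quad t\le0\ \Longrightarrow\ F_\lambda[u]\le f(u).
\end{equation}

We first treat $f=0$. The choice of $\lb$ below is a form of the anti-maximum principle, compare \cite{A1}.

\begin{lemma}\label{hom}
There is $\lb>\lmin$ with the following property. Let $(\lambda,z)$ be a quasi-solution for $f=0$, with defect $t$, $\|z\|=1$ and $\lambda\le\lb$. Then $m(z)\ne0$. If $\pm$ is the sign of $m(z)$, then either $t(\lambda-\lpm)m(z)>0$ or $(\lambda,z)=(\lpm,\fipm)$.
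\end{lemma}

\pf If $\lambda=\lmin$ and $t\le0$, then $z=\varphi_1^-\ll0$, by (\ref{subsup}), Lemma \ref{mp}(b) and $\lpl<\lmin$. By compactness there is $\lb>\lmin$ such that $t\le0$ still implies $z\ll0$ for $\lambda\in[\lmin,\lb]$.

Now let $\lambda\le\lb$. If $t\ge0$, Lemma \ref{mp}(a) gives $m(z)\ne0$ and $(\lambda-\lpm)m(z)\ge0$. If $t\le0$, Lemma \ref{mp}(b) and the choice of $\lb$ give $m(z)\ne0$ and $(\lambda-\lpm)m(z)\le0$. In both cases equality forces $z=\fipm$. If there is no equality, then $t\neq0$ and $t$ has the sign of $(\lambda-\lpm)m(z)$. \eop

\begin{lemma}\label{blow}
Let $(\lambda_n,u_n)$ be quasi-solutions for $\sigma_nf$, $\sigma_n\in[0,1]$, with defects $t_n$. Suppose $\lambda_n\to\lambda\le\lb$ and $\|u_n\|\to\infty$. Then, along a subsequence, $m(u_n)\to\pm\infty$ for one of the two signs, and either
\begin{itemize}
\item[(i)] $\lambda\ne\lpm$ and $t_n$ is nonzero, with the sign of $\pm(\lambda-\lpm)$, or
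\item[(ii)] $\lambda=\lpm$ and $u_n/\|u_n\|\to\fipm$ in $X$.
\end{itemize}
\end{lemma}

\pf Divide the defining equation by $\|u_n\|$, and note that $f(u_n)/\|u_n\|\to0$ in $L^p(\Omega)$. By the compactness of $K$, a subsequence of $(u_n,t_n)/\|u_n\|$ converges to some $(z,t)$, where $\|z\|=1$ and $(\lambda,z)$ is a quasi-solution for $f=0$ with defect $t$. Apply Lemma \ref{hom}. \eop

Let $\Pi=(-\infty,\lb]\times\R$. By Lemma \ref{blow}, the quasi-solutions lying over a compact subset of $\Pi$ are bounded, uniformly when $f$ is replaced by $\sigma f$, $\sigma\in[0,1]$. We call a point of $\Pi$ {\it positive} if every quasi-solution over it has $t>0$, and {\it negative} if every one has $t<0$. By compactness, both properties are open in $\Pi$. No solution lies over a positive or a negative point.

The following intermediate value theorem is the heart of the paper. The truncation in its proof is the usual way of deducing the Poincar\'e-Miranda theorem from Brouwer's.

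\begin{prop}\label{seg}
Let $P,Q:[0,\infty)\to\Pi$ be continuous, with $P(\tau)$ negative and $Q(\tau)$ positive for all $\tau$. Then there is a branch which lies over the closure of the union of the segments $[P(\tau),Q(\tau)]$, and which has a point over each of these segments.
\end{prop}

\pf Let $\langle\theta\rangle$ be the point of $[0,1]$ nearest to $\theta$. For $\tau\ge0$ and $(u,\theta)\in X\times\R$ put
$$
(\lambda,s)=(1-\langle\theta\rangle)P(\tau)+\langle\theta\rangle Q(\tau),\qquad t=m(T_\lambda u)-s,
$$
$$
\Phi(\tau,u,\theta)=\big(T_\lambda u-t\varphi,\ \langle\theta-t\rangle\big).
$$
The map $\Phi$ is continuous and compact. Suppose $(u,\theta)=\sigma\Phi(\tau,u,\theta)$ with $\sigma\in[0,1]$. Then $\theta\in[0,1]$, $m(u)=\sigma s$, and
$$
u+\sigma t\varphi=K\big((\kappa+\lambda')u-\sigma f(u)\big),\qquad\lambda'=\sigma\lambda-(1-\sigma)\kappa\le\lb .
$$
So $(\lambda',u)$ is a quasi-solution for $\sigma f$ over $(\lambda',\sigma s)$, and $u$ stays bounded when $\tau$ does. By Theorem \ref{ls}, there is a connected set of fixed points of $\Phi$ on which $\tau$ takes every value in $[0,\infty)$.

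At a fixed point, $(\lambda,u)$ is a quasi-solution over $(\lambda,s)$ with defect $t$, and $\theta=\langle\theta-t\rangle$. If $t>0$, this forces $\theta=0$, which is impossible as $P(\tau)$ is negative. If $t<0$, it forces $\theta=1$, which is impossible as $Q(\tau)$ is positive. Hence $t=0$ and $(\lambda,u)\in\cals$. The closure of the set of these pairs $(\lambda,u)$ is the required branch. \eop

\section{Resonance and the sign of the defect}\label{signs}

Errors which are small in $L^p$ can be absorbed as in \cite[Section 2]{FQS}. If $e_n\to0$ in $L^p(\Omega)$, then $Ke_n\to0$ in $X$, so for fixed $\lambda$ and $\ep>0$
\begin{equation}\label{corr}
F_\lambda[Ke_n]=-e_n+(\kappa+\lambda)Ke_n\le-e_n+\ep\varphi\qquad\mbox{for large }n.
\end{equation}

The next lemma contains all we need to know about resonance. The subtraction in part (a) also appears in \cite[Section 3]{FQS}. Part (b) is known in substance from \cite{FQS1} and, at $\lpl$, from \cite{A2}. Here it follows from (a) and one segment.

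\begin{lemma}\label{res}
Let $\lambda=\lpm$ and $h\in L^p(\Omega)$. Suppose that $F_\lambda[w]\le h-\ep\varphi$ for some $w\in W$ and $\ep>0$. Then:
\begin{itemize}
\item[(a)] there is no sequence $u_n\in W$ with $\|u_n\|\to\infty$, $u_n/\|u_n\|\to\fipm$ and $F_\lambda[u_n]\ge h-e_n$, where $e_n\to0$ in $L^p(\Omega)$;
\item[(b)] the equation $F_\lambda[u]=h$ has a solution.
\end{itemize}
\end{lemma}

\pf (a) Otherwise put $z=u_n-w-Ke_n$. For large $n$ we have $\pm z\gg0$ and, by (\ref{corr}),
$$
F_\lambda[z]\ge F_\lambda[u_n]-F_\lambda[w]-F_\lambda[Ke_n]\ge\tfrac{\ep}{2}\varphi>0 .
$$
But the equality case of Lemma \ref{mp}(a) says that $F_\lambda[z]=0$.

(b) We use Section \ref{red} with $f=h$. The point $(\lambda,s)$ is negative when $\pm s$ is large. Indeed, quasi-solutions with $t_n\ge0$ and $m(u_n)\to\pm\infty$ would contradict (a), by Lemma \ref{blow}(ii) and (\ref{subsup}). When $\mp s$ is large, $(\lambda,s)$ is positive by Lemma \ref{blow}(i), because $\mp(\lpm-\lambda_1^\mp)=\lmin-\lpl>0$. Apply Proposition \ref{seg} with constant $P$ and $Q$. \eop

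From now on $f$ satisfies (F0).

\begin{prop}\label{table}
Let $J\subset(-\infty,\lb]$ be a compact interval. There is $R>0$ such that the points $(\lambda,s)$ with $\lambda\in J$ have the following signs.
$$
\begin{array}{l|l|l}
s\ge R&\mbox{negative if }J\subset(-\infty,\lpl)&\mbox{positive if }J\subset(\lpl,\lb]\\[2pt]\hline
\rule{0pt}{14pt}s\le-R&\mbox{positive if }J\subset(-\infty,\lmin)&\mbox{negative if }J\subset(\lmin,\lb]
\end{array}
$$
Under $(F^\ell_\pm)$ the interval $(-\infty,\lpm)$ may be replaced by $(-\infty,\lpm]$, and under $(F^r_\pm)$ the interval $(\lpm,\lb]$ may be replaced by $[\lpm,\lb]$.
\end{prop}

\pf If an entry fails, there are quasi-solutions $(\lambda_n,u_n)$ with $\lambda_n\to\lambda$ in $J$ and $m(u_n)\to\pm\infty$, whose defects $t_n$ do not have the stated sign. This excludes (i) in Lemma \ref{blow}, so $\lambda=\lpm$ and $u_n/\|u_n\|\to\fipm$ along a subsequence. Thus the Landesman-Lazer condition belonging to that entry is in force. Let $c$ be its function. Note that $\pm u_n\ge0$ for large $n$, and $\pm u_n\to\infty$ pointwise in $\Omega$.

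In the cases $(F^\ell_+)$ and $(F^r_-)$ we have $t_n\ge0$ and $(\lambda-\lambda_n)u_n\ge0$. By (\ref{subsup}),
$$
F_\lambda[u_n]\ge f(u_n)\ge c-e_n,\qquad e_n=(c-f(u_n))^+,
$$
and $e_n\to0$ in $L^p(\Omega)$ by dominated convergence. Since $t^*_\pm(c)<0$, the equation $F_\lambda[w]=c-\ep\varphi$ is solvable for some $\ep>0$. This contradicts Lemma \ref{res}(a).

In the cases $(F^r_+)$ and $(F^\ell_-)$ we have $t_n\le0$ and $(\lambda-\lambda_n)u_n\le0$. In the same way, $F_\lambda[u_n]\le c+e_n$ with $e_n=(f(u_n)-c)^+\to0$ in $L^p(\Omega)$. Given $\ep>0$, (\ref{corr}) shows that $w=u_n+Ke_n$ satisfies $F_\lambda[w]\le c+\ep\varphi$ for large $n$. By Lemma \ref{res}(b), the equation $F_\lambda[u]=c+2\ep\varphi$ is solvable. As $\ep$ is arbitrary, $t^*_\pm(c)\le0$, a contradiction. \eop

\begin{remark}\label{bif}\em
Let $(\lambda_n,u_n)\in\cals$ with $\lambda_n\to\lambda\le\lb$ and $\|u_n\|\to\infty$. The defects vanish, so Lemma \ref{blow} gives $\lambda=\lpm$, $u_n/\|u_n\|\to\fipm$ and $m(u_n)\to\pm\infty$. Hence an unbounded branch over $J\times[0,\infty)$, with $J$ as above, bifurcates from $+\infty$, and one over $J\times(-\infty,0]$ bifurcates from $-\infty$. By Proposition \ref{table}, every bifurcation from $\pm\infty$ is to the right under $(F^\ell_\pm)$ and to the left under $(F^r_\pm)$.
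\end{remark}

Finally, suppose (F1) and (F2) hold as well. By (F0) and (F2) there is $L>0$ with $|f(x,s)-f(x,0)|\le L|s|$ for all $x$ and $s$. If $F_\lambda[u]\ge f(u)$, then $u\ne0$ and $F_\lambda[u]+L|u|\ge0$, by (F1). Now $F[u]+L|u|$ is an HJB operator with eigenfunctions $\fipm$ and eigenvalues $\lpm\mp L$. So by Lemma \ref{mp}(a), $F_\lambda[u]\ge f(u)$ implies that
\begin{equation}\label{dich}
\mbox{either }\ m(u)>0\mbox{ and }\lambda\ge\lpl-L,\quad\mbox{ or }\ m(u)<0\mbox{ and }\lambda\le\lmin+L.
\end{equation}
Fix $\lambda_0<\lpl-L$. By (\ref{subsup}) and (\ref{dich}),
\begin{equation}\label{wall}
\mbox{the points }(\lambda,0),\ \lambda\le\lb,\ \mbox{ and }\ (\lambda_0,s),\ s\ge0,\ \mbox{ are negative.}
\end{equation}

\section{Proof of the main theorems}\label{proofs}

It remains to choose the segments.\medskip

\noindent{\bf Proof of Theorem \ref{teo1}.} 1. Apply Proposition \ref{table} to the intervals $[\lpl-n,\lpl]$, $n\ge1$. We obtain a continuous function $\rho>0$ on $(-\infty,\lpl]$ such that $(\lambda,\rho(\lambda))$ is negative and $(\lambda,-\rho(\lambda))$ is positive. Extend $\rho$ by the constant $\rho(\lpl)$. By openness, the signs persist for $\lambda\le\lpl+\delta$, with some $\delta>0$. Proposition \ref{seg}, applied to the vertical segments joining these points, gives a branch $\calc_1$ over $\{|s|\le\rho(\lambda)\}$ with $\calc_1(\lambda)\ne\emptyset$ for all $\lambda\le\lpl+\delta$.

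Next take $R>\rho(\lpl)$ so large that $(\lpl,s)$ is negative and $(\lb,s)$ is positive for $s\ge R$. The horizontal segments joining these points give an unbounded branch $\calc_2$ over $(\lpl,\lb)\times[R,\infty)$. It is disjoint from $\calc_1$, and bifurcates from $+\infty$ by Remark \ref{bif}. Being connected, it meets every $\lambda\in(\lpl,\lpl+\delta)$, once $\delta$ is decreased.

2. For all large $R'$, the point $(\lmin,s)$ is positive and $(\lb,s)$ is negative when $s\le-R'$. The horizontal segments give an unbounded branch $\calc_3$ over $(\lmin,\lb)\times(-\infty,-R']$, which bifurcates from $-\infty$. \eop

The other two theorems share the following branch.

\begin{lemma}\label{glob}
Under (F0), (F1) and (F2) there is a branch $\calc_2$ over $[\lambda_0,\lb]\times(0,\infty)$ which bifurcates from $+\infty$ and has $\calc_2(\lambda)\ne\emptyset$ for all $\lambda\in(\lpl,\lb]$.
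\end{lemma}

\pf Let $Q(\tau)=(\lb,R+\tau)$, which is positive if $R$ is large. Let $P(\tau)$ move at unit speed from $(\lb,0)$ to $(\lambda_0,0)$, and then vertically upwards. It is negative by (\ref{wall}). The first segment lies on the line $\lambda=\lb$, and $s\to\infty$ uniformly on the segments as $\tau\to\infty$. So the branch given by Proposition \ref{seg} meets $\lambda=\lb$ and is unbounded. Conclude by Remark \ref{bif} and connectedness. \eop

\noindent{\bf Proof of Theorem \ref{teo2}.} As before, $(F^\ell_-)$ gives $\delta>0$ and a continuous function $\rho>0$, constant for $\lambda\ge\lmin$, such that $(\lambda,-\rho(\lambda))$ is positive for $\lambda\le\lmin+\delta$. By (\ref{wall}), the vertical segments from $(\lambda,0)$ to these points give a branch $\calc_1$ over $\{-\rho(\lambda)\le s<0\}$ which meets every $\lambda\le\lmin+\delta$. Take $\calc_2$ from Lemma \ref{glob}. It bifurcates to the right by Remark \ref{bif}. Take $\calc_3$ from the proof of Theorem \ref{teo1}, with $R'>\rho(\lmin)$, and decrease $\delta$ so that $\calc_3$ meets every $\lambda\in(\lmin,\lmin+\delta)$. The three branches lie over disjoint sets. \eop

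\noindent{\bf Proof of Theorem \ref{teo3}.} Take $\calc_2$ from Lemma \ref{glob}. It bifurcates to the left by Remark \ref{bif}. By $(F^r_+)$, all points of $[\lpl,\lb]\times[R,\infty)$ are positive for some $R$. By openness, so are those of $[\lpl-\delta,\lb]\times\{R\}$, for some $\delta\in(0,\lb-\lmin)$. Fix $\lambda'\in(\lpl-\delta,\lpl)$. The image of $\calc_2$ in $\Pi$ is connected. It meets $\{\lambda>\lambda',\,s>R\}$ because of the bifurcation, and $\{\lambda>\lambda',\,s<R\}$ at $\lambda=\lb$. So it meets the boundary in $\Pi$ of each of these two sets, and it cannot do so at $s=R$. Thus $\calc_2(\lambda')$ contains a solution with $m(u)>R$ and one with $m(u)<R$. By connectedness $\calc_2(\lpl)\neq\emptyset$ too, and statement 2 is proved.

The branch $\calc_1$ may have to pass beyond $\lb$, so we obtain it directly from Theorem \ref{ls}. Put $\hat T_\lambda u=T_\lambda(\min\{u,0\})$ and suppose $u=\sigma\hat T_\lambda u$, with $\sigma\in[0,1]$. In $\{u>0\}$ we have $F_{-\kappa}[u]=\sigma f(x,0)\ge0$, so $u\le0$ by the ABP inequality. In particular, the fixed points of $\hat T_\lambda$ are solutions of (\ref{first}), and by (\ref{dich}) they satisfy $m(u)<0$ and $\lambda\le\lmin+L$. Moreover, if $\lambda\le-\kappa-L$ then
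$$
F_{-\kappa}[u]=\sigma\big(f(u)+(\kappa+\lambda)|u|\big)\le f(x,0).
$$
Hence $-M\le u\le0$, with $M$ independent of such $\lambda$ and of $\sigma$, and $\|u\|$ is bounded as long as such $\lambda$ stay bounded.

Let $L'\ge L$ be a Lipschitz constant of $f(x,\cdot)$ on $[-M,0]$, and $\mu=-\kappa-L'$. Two fixed points $u,v$ of $\hat T_\mu$ satisfy
$$
F_{-\kappa}[u-v]\ge f(u)-f(v)+L'(u-v)\ge0\quad\mbox{in }\{u>v\},
$$
so $u\le v$, and by symmetry $u=v$. Theorem \ref{ls}, applied to $\hat T_{\mu-\tau}$ and to $\hat T_{\mu+\tau}$, therefore gives two unbounded branches with a common point at $\lambda=\mu$. Let $\calc_1$ be their union. It lies over $\{s<0\}$, so it is disjoint from $\calc_2$.

The first of the two branches meets every $\lambda\le\mu$, by the bound above. On the second $\lambda$ is bounded, so it contains a sequence with $\lambda_n\to\lambda$ and $\|u_n\|\to\infty$. As in Lemma \ref{blow}, a subsequence of $u_n/\|u_n\|$ tends to some $z\le0$ with $\|z\|=1$ and $F_\lambda[z]=0$. The two parts of Lemma \ref{mp} give $\lambda=\lmin$. Hence $\calc_1$ meets every $\lambda<\lmin$, and by Remark \ref{bif} it bifurcates from $-\infty$ to the left. \eop

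\section{Discussion and examples}\label{examples}

We close by justifying the two points of interpretation raised in the introduction. Neither example is used in the proofs.\medskip

\noindent{\bf Example 1.} {\it Pointwise limits alone do not suffice in Theorem \ref{teo1}.} Let $\Omega=(0,\pi)$ and $F[u]=u''+u^+$, so that $\lpl=0$, $\lmin=1$, and $\varphi$ is a multiple of $\sin x$. Take a continuous $\eta\ge0$, $\eta\not\equiv0$, supported in $[1,2]$, and set
$$
f(x,s)=1-(s^+)^{1/2}\,\eta\big(x\,(s^+)^{1/8}\big).
$$
Then (F0) holds and $f_+\equiv1$. Also $t_+^*(1)<0$, by Lemma \ref{res}(b) with $w=0$. Let $(\lambda_n,u_n)\in\cals$, with $\lambda_n\to0$ and $k_n=\|u_n\|\to\infty$. Then $u_n/k_n\to\varphi$ in $C^1$, so $u_n>0$ for large $n$. Testing the equation with $\sin x$ gives
$$
\lambda_n\int_0^\pi u_n\sin x\,dx=2-\int_0^\pi u_n^{1/2}\,\eta\big(x\,u_n^{1/8}\big)\sin x\,dx .
$$
The substitution $x=k_n^{-1/9}y$ shows that the last integral is at least a positive multiple of $k_n^{2/9}$. So $\lambda_n<0$ for large $n$, and no branch bifurcates from $+\infty$ to the right.\medskip

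\noindent{\bf Example 2.} {\it In Theorem \ref{teo2} one cannot require $\calc_2\subset\{\lambda>\lpl\}$.} Let $F$ be arbitrary and $0<\ep<\lmin-\lpl$. Take a Lipschitz function $g:\R\to[-1,1]$ with $g(0)=1$, $g(1)=-1$, and $g(r)=\pm1$ for $\pm r\ge2$. Set
$$
f(x,s)=\ep\varphi(x)\,g\big(s/\varphi(x)\big),
$$
with $f=0$ for $x\in\partial\Omega$. Then (F0)--(F2) hold, and $f(x,s)\to\pm\ep\varphi$ uniformly as $s\to\pm\infty$. The equation $F_{\lpm}[u]=t\varphi$ is solvable for $t>0$, by Lemma \ref{res}(b) with $w=0$, and not for $t<0$, by Lemma \ref{mp}(b). Hence $t_+^*(\ep\varphi)=-\ep$ and $t^*_-(-\ep\varphi)=\ep$, so $(F^\ell_+)$ and $(F^\ell_-)$ hold.

Let $(\lambda,u)\in\cals$ with $\lambda\ge\lpl$ and $u\ge\varphi$. If $L$ is a Lipschitz constant of $f$ in $s$, then
$$
F_{\lambda-L}[u]=f(u)-Lu\le f(\varphi)-L\varphi<F_{\lambda-L}[\varphi],
$$
so $u\gg\varphi$ by Hopf's lemma. Also $F_{\lambda-\ep}[u]\le0$, so $\lambda\le\lpl+\ep$ by Lemma \ref{mp}(b). These solutions thus form an open and closed subset of $\cals\cap\{\lambda\ge\lpl\}$. A branch in $\{\lambda>\lpl\}$ which bifurcates from $+\infty$ meets this subset, so it is contained in it and never reaches $\lmin$.

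\end{document}
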